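\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}\newcommand{\bA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Gr}{Gr}
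\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{On the derived category of the variety of planes in an intersection of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a full semiorthogonal decomposition of the derived category of the variety of planes in a smooth intersection of two quadrics in $\bP^{2g+1}$, $g\geq4$, in terms of symmetric powers of the associated hyperelliptic curve. This proves the case $k=2$ of a conjecture of Belmans et al.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we decompose the derived category of the variety of planes lying on a smooth complete intersection $Q_1\cap Q_2\subset\bP^{2g+1}$ of two complex quadrics. Let $F_k$ be the Fano variety of $k$-planes on $Q_1\cap Q_2$, and let $C$ be the double cover of the pencil branched at its $2g+2$ singular members. For $0\le k\le g-1$ the variety $F_k$ is smooth of dimension $(k+1)(2g-2k-1)$, and $F_{g-1}$ is the Jacobian of $C$ \cite{Re}. The variety $F_{g-2}$ parametrizes stable bundles of rank two on $C$ with a given determinant of odd degree \cite{DR}, and the other $F_k$ are moduli spaces of orthogonal bundles \cite{Ra}.

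Belmans, Bose, Frei, Gould, Hotchkiss, Lamarche, Petok, Rodriguez Avila and Shah conjectured \cite[Conjecture A]{B+} that for $k\le g-2$ the bounded derived category $\D(F_k)$ has a semiorthogonal decomposition consisting of
\[
\binom{2g-4-k-i}{k+1-i}+2\binom{2g-4-k-i}{k-i}
\]
copies of $\D(\Sym^iC)$, for $0\le i\le k+1$. Our main result settles this for planes, in every genus.

\begin{thm}\label{main}
For $g\ge4$, the category $\D(F_2)$ has a semiorthogonal decomposition whose components are one copy of $\D(\Sym^3C)$, $2g-6$ copies of $\D(\Sym^2C)$,
\[
\binom{2g-7}{2}+2(2g-7)\ \text{ copies of }\D(C),
\]
and $\binom{2g-6}{3}+2\binom{2g-6}{2}$ exceptional objects.
\end{thm}

The conjecture is known at the two ends of its range. For $k=0$ it is a theorem of Bondal and Orlov \cite{BO}, see also \cite{Ku}. For $k=g-2$ it follows from the work of Tevelev and Torres \cite{TT,Te} on moduli of bundles; this is the case $g=4$ of Theorem \ref{main}. In between, Fonarev and Kuznetsov embedded one copy of $\D(C)$ in $\D(F_k)$ \cite{FK}. For lines, Shah related $F_1$ to the Hilbert square of $Q_1\cap Q_2$ by a flip \cite{Sh}, and Ji and Suzuki proved the corresponding identity in the Grothendieck ring of varieties \cite{JS}. We do not prove the conjecture for general $k$; see Remark \ref{limits}.

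The proof has three steps.

\noindent Step 1: The variety $F_2$ is the zero locus of a section of $(\Sym^2S^*)^{\oplus2}$ on the Grassmannian $\Gr(3,2g+2)$, where $S$ is the tautological bundle. We pass to the total space $Y$ of the dual bundle, which does not depend on the pencil. By Koszul duality \cite{I}, $\D(F_2)$ is a category of matrix factorizations on $Y$, and it is enough to decompose the graded derived category of $Y$.

\noindent Step 2: We decompose this category into copies of four categories $\cC_0,\dots,\cC_3$, where $\cC_r$ is defined in terms of pencils of quadratic forms in $r$ variables. A point of a fibre of $Y$ is a pencil of conics, and we remove the singular pencils one type at a time.

\noindent Step 3: We show that the category of matrix factorizations attached to $\cC_r$ is $\D(\Sym^rC)$.

For constructible sheaves, the technique of decomposing on the dual bundle and transforming the pieces back was used by Chen, Vilonen and Xue \cite{CVX} to compute $H^*(F_k)$, and the multiplicities in \cite{B+} are based on their result. In Step 2 we use the window categories of \cite{HHP,Se,HL,BFK} and induction functors as in \cite{SV,To}. Our representation is not quasi-symmetric, so inducing from a stratum can leave the window. Propositions \ref{edge} and \ref{columns} deal with this difficulty. In Step 3 we use Clifford algebras as in \cite{Ku,ADS,Ren} and hyperbolic reduction as in \cite{ABB}.

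Section \ref{sec-dual} sets up the dual bundle and the tools for working with weights. Step 2 is carried out in Section \ref{sec-dec}. Section \ref{sec-fano} contains Step 3 and the proof of the theorem.

\section{The dual bundle and pencils of conics}\label{sec-dual}

From now on $g\geq5$. We write $N=2g+2\ge12$, $m=N-3$ and $V=\bC^N$.

All functors are derived, and $\D(\cX)$ is the bounded derived category of coherent sheaves with its dg enhancement. In a semiorthogonal decomposition $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$. Our groups have a distinguished factor $\Gm$, and we suppress twists by its characters. Thus subcategories are thick and stable under these twists, and in Sections \ref{sec-dual} and \ref{sec-dec} the symbol $\Hom$ denotes the sum over all shifts and twists. An object is \emph{built from} some others if it is a finite iterated extension of their shifts and twists.

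\subsection{The stacks $\cX_r$}
For $0\le r\le3$ let $W=\bC^r$, with basis $e_1,\dots,e_r$. Set
\[
X_r=\Hom(W,V)\oplus(\Sym^2W)^{\oplus2},\qquad \cX_r=[X_r/(\GL(W)\times\Gm)].
\]
We write points as $(v,p)$ with $p=(p_1,p_2)$, and $\Gm$ scales $p$. The function
\[
w(v,p)=\langle v^*Q_1,p_1\rangle+\langle v^*Q_2,p_2\rangle
\]
gives a map $\cX_r\to[\bA^1/\Gm]$, so all our categories are linear over $[\bA^1/\Gm]$. We write $\cA\approx\sum n_i\cA_i$ if $\cA$ has a semiorthogonal decomposition with $n_i$ components linearly equivalent to $\cA_i$, in some order. The equivalences in Sections \ref{sec-dual} and \ref{sec-dec} come from pullback functors and passage to weight summands, so they are linear.

For a dominant weight $\lambda$ let $E(\lambda)$ be the bundle on $\cX_r$ given by the Schur module $\Sigma^\lambda W$. Put $\rho=(r-1,\dots,1,0)$. For $y\in\bZ^r$ we set $E[y]=E(\lambda)$ if $\lambda+\rho$ is a permutation of $y$, and $E[y]=0$ if two entries of $y$ coincide. For a set $\Delta$ of dominant weights let $\cW(\Delta)$ be the subcategory generated by the $E(\lambda)$, $\lambda\in\Delta$. Minimal graded resolutions show that
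\begin{equation}\label{nakayama}
A\in\cW(\Delta)\iff\text{all highest weights of the fibre $H^*(A|_0)$ lie in $\Delta$.}
\end{equation}
For $r=1$ we write $\cW_1[a,b]$ for $\cW(\{a,\dots,b\})$. For $r=3$ we write
\[
\cW=\cW(\{m\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0\}).
\]
It is generated by the $E[y]$ with all entries of $y$ in $[0,N-1]$.

The open substack of $\cX_3$ where $v$ is injective is $[Y/\Gm]$, where $Y$ is the total space of $(\Sym^2S)^{\oplus2}$ over $\Gr(3,V)$.

\begin{lemma}\label{kapranov}
Restriction gives an equivalence $\cW\cong\D([Y/\Gm])$.
\end{lemma}
\begin{proof}
The generators of $\cW$ restrict to the pullback of Kapranov's collection \cite{Ka}, so they generate. For two of them, $E(\lambda)^\vee\otimes E(\lambda')\otimes\Sym((\Sym^2W^*)^{\oplus2})$ is a sum of $\Sigma^\alpha W^*$ with $\alpha_3\ge-m$. By Bott's theorem $H^*(\Gr(3,V),\Sigma^\alpha S^*)$ is then $\Sigma^\alpha V^*$ in degree $0$ if $\alpha_3\ge0$, and is zero otherwise. This agrees with $(\Sigma^\alpha W^*\otimes\Sym(W\otimes V^*))^{\GL(W)}$.
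\end{proof}

\subsection{Weights and induction}
Let $X$ be a representation of a connected reductive group $G$, let $\cX=[X/G]$, and let $\mu$ be a dominant cocharacter. We write $X^0$, $X^{\le0}$, etc.\ for the sums of $\mu$-weight spaces. Let $L$ be the centralizer of $\mu$ and $P$ the parabolic subgroup whose Lie algebra has $\mu$-weights $\le0$. Consider
\[
\cZ_\mu=[X^0/L]\xleftarrow{\ q\ }[X^{\le0}/P]\xrightarrow{\ \iota\ }\cX,\qquad H_\mu=\iota_*q^*.
\]
For a complex $A$ on an open substack $\cU\subset\cX$, let $R^t_\mu A$ be the summand of $A|_{\cZ_\mu\cap\,\cU}$ of $\mu$-weight $t$. We call $t$ a \emph{$\mu$-weight} of $A$ if $R^t_\mu A\ne0$. Its multiplicity at a point $x$ is $\dim H^*(R^t_\mu A|_x)$, an upper semicontinuous function of $x$.

For an $L$-dominant weight $\lambda$ let $B_\lambda$ be the corresponding irreducible bundle on $\cZ_\mu$. When $\cX=\cX_r$, the Koszul resolution of $X^{\le0}\subset X$ and Bott's theorem show that
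\begin{equation}\label{terms}
\text{$H_\mu B_\lambda$ is built from the $E[\lambda+\rho-\beta]$,}
\end{equation}
where $\beta$ runs over the weights of $\wedge^\bullet X^{>0}$ with their multiplicities. We call the $\lambda+\rho-\beta$ the \emph{terms} of $H_\mu B_\lambda$. The \emph{leading term} $\lambda+\rho$ comes only from $\wedge^0$.

We say that $\cU$ is \emph{$\mu$-adapted} if $\iota^{-1}(\cU)=q^{-1}(\cZ_\mu\cap\cU)$. In this case $H_\mu$ gives a functor $\D(\cZ_\mu\cap\cU)\to\D(\cU)$.

\begin{lemma}\label{adjunction}
Let $\cU$ be $\mu$-adapted.
\begin{enumerate}
\item If $A\in\D(\cU)$ has $\mu$-weights $\le t$ and $B\in\D(\cZ_\mu\cap\cU)$ has weight $t$, then
$\Hom(A,H_\mu B)=\Hom(R^t_\mu A,B)$.
\item Let $\lambda$ be dominant and $t=\langle\mu,\lambda\rangle$. Suppose that $H_\mu B_\lambda$ has $\mu$-weights $\le t$ on $\cU$, and that $t$ has multiplicity at most $\operatorname{rank}B_\lambda$ everywhere. Then the counit $R^t_\mu H_\mu B_\lambda\to B_\lambda$ is an isomorphism.
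\end{enumerate}
\end{lemma}
\begin{proof}
The left side of (1) is the cohomology of $\iota^*A^\vee\otimes q^*B$. It is filtered by the cohomology on $\cZ_\mu\cap\cU$ of $A^\vee\otimes B\otimes\Sym^a(X^{<0})^*\otimes\wedge^b\mathfrak u^*$, where $\mathfrak u$ is the nilradical of $P$. Only weight zero contributes, which forces $a=b=0$ and gives the right side. For (2), note that $B_\lambda=R^t_\mu E(\lambda)$. By (1) the identity of $B_\lambda$ comes from a map $E(\lambda)\to H_\mu B_\lambda$. Hence the counit is split surjective, and the complementary summand has zero fibres.
\end{proof}

Let $R:\cA\to\cB$ be an exact functor. A \emph{right lift} of $B\in\cB$ is an object $\hat B\in\cA$ with $R\hat B\cong B$ such that $R:\Hom(A,\hat B)\to\Hom(RA,B)$ is bijective for all $A\in\cA$. Left lifts are defined dually.

\begin{lemma}\label{lifts}
Suppose that $\cB=\langle\cB',\cB''\rangle$ and that $\cB'$ is contained in the subcategory generated by objects which have right lifts. Then $\cA=\langle\cA',R^{-1}\cB''\rangle$, where $R:\cA'\to\cB'$ is an equivalence. The dual statement holds for left lifts.
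\end{lemma}
\begin{proof}
The right lifts form a thick subcategory on which $R$ is fully faithful. Thus every object of $\cB'$ has a right lift; let $\cA'$ consist of these. For $A\in\cA$ the projection $RA\to B\in\cB'$ lifts to a map $A\to\hat B$, whose fibre lies in $R^{-1}\cB''$. Semiorthogonality holds by the definition of a right lift.
\end{proof}

If $\cU$ is $\mu$-adapted and $\iota$ is a closed immersion over $\cU$, its image $\cS\subset\cU$ is a closed Kempf--Ness stratum. Let $\eta$ be the $\mu$-weight of the determinant of its normal bundle $N_\cS$. We use the main theorem of \cite{HL} in the following form.

\begin{thm}[Halpern-Leistner]\label{window}
For any integer $a$, the objects of $\D(\cU)$ with $\mu$-weights in $[a,a+\eta-1]$ form a category which restricts equivalently to $\D(\cU\setminus\cS)$.
\end{thm}

In this situation, for $B$ of weight $t$,
\begin{equation}\label{normal}
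\text{$H_\mu B|_{\cZ_\mu\cap\,\cU}$ is built from the $B\otimes\wedge^jN_\cS^*$, and $R^t_\mu H_\mu B=B$.}
\end{equation}
For example, take $r=1$ and $\mu=1$. Then $\cS=\{p=0\}$ and $\eta=4$. Put $\cC_0=\D(B\Gm)$, $\cX_1^{ss}=\{p\neq0\}$ and $\cC_1=\D(\cX_1^{ss})$. The object $I(u)=\cO_{\{p=0\}}\otimes E(u)$ lies in $\cW_1[u-4,u]$ and generates a copy of $\cC_0$. The statements above give, for $b\geq a+3$,
\begin{equation}\label{rankone}
\cW_1[a,b]=\langle I(b),\dots,I(a+4),\cW_1[a,a+3]\rangle\approx\cC_1+(b-a-3)\,\cC_0.
\end{equation}

\subsection{Pencils of conics}\label{conics}
For $r=3$ we use four cocharacters. In the table $c,c'\in\bC^2$.
\[
\begin{array}{l|l|l}
\mu&X^{\le0}&\cZ_\mu\\ \hline
\kappa=(1,0,0)&p_i\in\Sym^2\langle e_2,e_3\rangle&B\Gm\times\cX_2\\
\tau=(1,1,0)&p_i\in\bC e_3^2&B\GL_2\times\cX_1\\
\sigma=(1,1,-1)&p_i\in e_3W,\ v(e_3)=0&p_i\in e_3\langle e_1,e_2\rangle,\ v=0\\
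\nu=(1,0,-1)&p_i\in e_3W+\bC e_2^2,\ v(e_3)=0&p=c\,e_1e_3+c'e_2^2,\ v(e_1)=v(e_3)=0
\end{array}
\]
We regard the points of $\cZ_\sigma$ as $2\times2$ matrices. If the leading term is $y$, the terms in \eqref{terms} are
\begin{equation}\label{explicit}
\begin{aligned}
H_\kappa&:\ (y_1-i-i'-2\delta,\ y_2-i,\ y_3-i'),\\
H_\sigma&:\ (y_1-i-2\delta,\ y_2-i-2\delta',\ y_3+z),\\
H_\nu&:\ (y_1-i-2\delta,\ y_2-i,\ y_3+z),
\end{aligned}
\end{equation}
where $i,i',\delta,\delta'\in\{0,1,2\}$ and $0\le z\le\dim V$. The terms of $H_\tau$ are obtained by lowering each of $y_1,y_2$ by at most $8$ and $y_3$ by at most $4$.

Let $W_p$ be the smallest subspace of $W$ with $p_1,p_2\in\Sym^2W_p$. Let $\cX^{(j)}\subset\cX_3$ be the open substack where $\dim W_p\ge j$, and let $\cX_2^{ss}\subset\cX_2$ be the one where $W_p=W$. The following facts can be read off the table.

(a) The stack $\cX^{(2)}$ is $\kappa$-adapted, and $\{\dim W_p=2\}$ is a closed stratum in it, with $\cZ_\kappa\cap\cX^{(2)}=B\Gm\times\cX_2^{ss}$. Its normal bundle is $X^{>0}/\Hom(W_p,W/W_p)$, of $\kappa$-weights $2,2,1,1$. So $\eta=6$.

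(b) Both $\cX^{(2)}$ and $\cX^{(3)}$ are $\sigma$-adapted. They meet $\cZ_\sigma$ in the nonzero and in the invertible matrices, respectively. Over $\cX^{(3)}$ the map $\iota$ is a closed immersion, as the common linear factor of $p_1,p_2$ is unique, also infinitesimally. Here $\eta=\dim V+8$. We write $\cX_3^{ss}\subset\cX^{(3)}$ for the complement of this stratum.

(c) The stack $\cX_3^{ss}$ is $\nu$-adapted. Both $\cX_3^{ss}$ and $\cX^{(3)}$ meet $\cZ_\nu$ in $\{c\ne0,\ c'\ne0\}$, while $\cX^{(2)}$ meets it in $\{c\neq0\}$. For $r=2$ we put $\nu=(1,-1)$; then $\cX_2^{ss}$ is $\nu$-adapted.

For $r=2,3$ we define
\[
\cC_r(l)=\{A\in\D(\cX_r^{ss})\mid\text{the $\nu$-weights of $A$ lie in $[-l,l]$}\},\qquad\cC_r=\cC_r(g+2).
\]
As $\nu$ is conjugate to $-\nu$, the set of $\nu$-weights of any object is symmetric about $0$.

Call $p$ \emph{regular} if the binary form $\det(s_1p_1+s_2p_2)$ is nonzero. Regular pencils form an open substack $\cX_r^{reg}\subset\cX_r^{ss}$, and the determinant gives a map $\pi:\cX_r^{reg}\to\bP^r$ with $\pi^*\cO(1)=(\det W)^2$. A pencil of singular conics has a common vertex or a common line. Hence $\cX_r^{reg}=\cX_r^{ss}$ if $r\le2$, and also if $V$ is replaced by $0$. We cover $\bP^r$ by the affine spaces over which a given member of the pencil, say $p_1$, is nondegenerate. Then $p_1$ makes $W$ an orthogonal space and $p_2$ becomes a self-adjoint operator $\Phi$. Apart from the factor $\Gm$, our stack becomes
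\begin{equation}\label{chart}
[(\Hom(W,V)\times\Sym^2W)/\mathrm O(W)],
\end{equation}
and $\pi$ records the eigenvalues of $\Phi$.

\section{Decomposition of the category $\cW$}\label{sec-dec}

In this section we decompose $\cW$ into copies of $\cC_0,\dots,\cC_3$. Put $d=m-1$ and
\[
\Delta=\{\lambda\mid m\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0,\ \lambda_1-\lambda_3\le d\}.
\]
The remaining weights $(m,j,0)$ form the \emph{edge}. A nonzero generator $E[y]$ of $\cW$ is on the edge exactly when both $0$ and $N-1$ are entries of $y$.

\subsection{The edge}

\begin{prop}\label{edge}
We have $\cW\approx\cW(\Delta)+\cC_1+(N-6)\,\cC_0$.
\end{prop}
\begin{proof}
The functor $R=R^m_\nu$ kills $E(\lambda)$ for $\lambda\in\Delta$ and sends $E(m,j,0)$ to the line bundle $B_{(m,j,0)}$. Up to a fixed twist, the latter is the image of $E(j)$ under the fully faithful pullback along $\cZ_\nu\to\cX_1$. We thus regard $R$ as a functor $\cW\to\cW_1[0,m]$. By \eqref{nakayama} its kernel is $\cW(\Delta)$. We claim that
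\begin{equation}\label{edgelift}
\text{$E(j)$ has a right lift for $3\le j\le m$.}
\end{equation}
The duality $A\mapsto A^\vee\otimes(\det W)^m$ preserves $\cW$. Since $\nu$ is conjugate to $-\nu$, it corresponds under $R$ to the duality $E(j)\mapsto E(m-j)$. Hence \eqref{edgelift} also gives left lifts of the $E(j)$ with $0\le j\le m-3$. Dualizing \eqref{rankone} we have
\[
\cW_1[0,m]=\langle\cW_1[3,m],\cB''\rangle,\qquad\cB''=\langle I(6),I(5),I(4)\rangle\subset\cW_1[0,6].
\]
As $m-3\ge6$, all objects of $\cB''$ have left lifts. Two applications of Lemma \ref{lifts} give $\cW\approx\cW_1[3,m]+\cW(\Delta)+3\,\cC_0$, and the proposition follows from \eqref{rankone}.

We now prove \eqref{edgelift}. Let $H=H_\nu B_{(m,j,0)}$. By Lemma \ref{adjunction} we have $\Hom(A,H)=\Hom(RA,E(j))$ for $A\in\cW$. The terms of $H$ are
\[
(N-1-i-2\delta,\ j+1-i,\ z),\qquad 0\le z\le N.
\]
They lie in $\cW$ except when $z=N$. Only the leading term contains both $0$ and $N-1$. To remove the terms with $z=N$, let $H'=H_\kappa R^{m+1}_\kappa H$. It is built from the $E[y]$ with
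\[
y=(N-i_1-i_2-2\delta',\ N-1-i-2\delta-i_1,\ j+1-i-i_2),\qquad i_1,i_2,\delta'\in\{0,1,2\}.
\]
All entries lie in $[0,N]$, and the first two are positive. The third vanishes only if $j=3$ and $i=i_2=2$, and then the other two are at most $N-2$. So no edge weight occurs in $H'|_0$.

The entry $N$ occurs only for $i_1=i_2=\delta'=0$. By Lemma \ref{adjunction}(2), the unit $H\to H'$ therefore becomes an isomorphism after applying $R^{m+1}_\kappa$. Its fibre $\hat E$ lies in $\cW$ by \eqref{nakayama}. Objects of $\cW$ have $\kappa$-weights $\le m$, so $\Hom(\cW,H')=0$. It follows that $\Hom(A,\hat E)=\Hom(RA,E(j))$ for $A\in\cW$. Taking $A=E(m,j,0)$, we see that the counit $R\hat E\to E(j)$ is split surjective. Exactly one edge weight occurs in $\hat E|_0$, and it occurs once. So $R\hat E|_0$ is one-dimensional and the counit is an isomorphism.
\end{proof}

\subsection{Pencils of double lines}
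Let $\cT\subset\D(\cX^{(2)})$ be the subcategory generated by the $E(\lambda)$, $\lambda\in\Delta$.

\begin{prop}\label{double}
We have $\cW(\Delta)\approx\cT+\binom{N-8}{2}\cC_1+\binom{N-8}{3}\cC_0$.
\end{prop}
\begin{proof}
For $u=(u_1,u_2)$ with $u_1>u_2\ge8$, let $\Sigma_u$ be the representation of $\GL_2$ of highest weight $(u_1-2,u_2-1)$. Put $H_u(B)=H_\tau(\Sigma_u\boxtimes B)$ for a complex $B$ on $\cX_1$. The leading term of $H_u(E(y))$ is $(u_1,u_2,y)$, and Bott's theorem gives, up to shift,
\begin{equation}\label{zero}
H_u(I(y))=\cO_{\{p=0\}}\otimes E[u_1,u_2,y].
\end{equation}

Suppose that $u_1<N$ and $4\le y<u_2$. Then all terms of $H_u(E(y))$ have entries in $[0,N-1]$. In every term but the leading one, any two entries have sum less than $u_1+u_2$. By Lemma \ref{adjunction}, $H_u$ embeds $\cW_1[4,u_2-1]$ in $\cW$, and the images for different $u$ are semiorthogonal when ordered by $u_1+u_2$. Let $\cN$ be the subcategory they generate. By \eqref{rankone},
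\[
\cN\approx\tbinom{N-8}{2}\cC_1+\tbinom{N-8}{3}\cC_0.
\]
Objects $A\in\cN$ are supported on $Z=\{\dim W_p\le1\}$. So $R^m_\nu A$ vanishes where $c\ne0$. Being pulled back from $\cX_1$, it is zero. Thus $\cN\subset\cW(\Delta)$.

Let $\Pi$ be the right adjoint to the inclusion of the ind-completion of $\cW$ in the quasi-coherent derived category of $\cX_3$. It commutes with colimits. We claim that
\begin{equation}\label{local}
\Pi(R\Gamma_ZA)\in\cN\quad\text{for all }A\in\cW.
\end{equation}
Granting this, the cone $A'$ of $\Pi(R\Gamma_ZA)\to A$ satisfies $\Hom(A_1,A')=\Hom_{\cX^{(2)}}(A_1,A)$ for all $A_1\in\cW$. Hence $\cW=\langle\cN^\perp,\cN\rangle$ and restriction to $\cX^{(2)}$ is fully faithful on $\cN^\perp$. It identifies $\cN^\perp\cap\cW(\Delta)$ with $\cT$, which proves the proposition.

To prove \eqref{local}, note first that $\Pi$ kills $H_u(B)$ if $u_1\ge N$. Indeed, by induction in stages $H_u(B)=H_\kappa(B')$ with $B'$ of weight $u_1-2>m$. After sorting the entries, it follows that for $y\ge8$ the object \eqref{zero} lies in $\cN$ if $\max(u_1,y)<N$, and is killed by $\Pi$ otherwise. For $y\ge4$ the bundle $E(y)$ is built from $\cW_1[4,7]$ and objects $I(y')$ with $y'\ge8$. Therefore $\Pi H_u(E(y))\in\cN$ for all $y\ge4$.

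We may assume that $A=E(\lambda)$ with $\lambda_3\ge0$. Let $j$ denote the inclusion of $\{p\ne0\}$, in any rank, and let $Z'=\{\dim W_p=1\}$. Then $R\Gamma_ZA$ is an extension of $j_*R\Gamma_{Z'}A$ by $R\Gamma_{\{p=0\}}A$. Local cohomology along a smooth closed substack with normal bundle $\mathsf N$ has an exhaustive increasing filtration with pieces $A\otimes\det\mathsf N\otimes\Sym^i\mathsf N$, up to shift.

For $\{p=0\}$ we have $\det\mathsf N=(\det W)^8$. So the pieces are sums of objects \eqref{zero} with all three entries $\ge8$. Only finitely many of them survive $\Pi$, and these lie in $\cN$.

The locus $Z'$ is the stratum of $\tau$ in $\{p\ne0\}$. Its normal bundle is $X^{>0}/\Hom(W_p,W/W_p)$, with determinant of weight $(7,7,6)$. We resolve $\Sym^i\mathsf N$ by the bundles $\wedge^a\Hom(W_p,W/W_p)\otimes\Sym^{i-a}X^{>0}$, whose weights are entrywise $\ge(0,0,-2)$. It follows that $j_*R\Gamma_{Z'}A$ is filtered by objects built from $H_u(j_*j^*E(y))$ with $u_2\ge8$ and $y\ge4$. Only finitely many of these have $u_1<N$. Finally, $j_*j^*E(y)$ is filtered by $E(y)$ and finite sums of shifts of $I(y+4),I(y+6),\dots$. Once more, only finitely many pieces survive $\Pi$, and their images lie in $\cN$. This proves \eqref{local}.
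\end{proof}

\subsection{Pencils with a common vertex or a common line}
Let
\[
\cL_t=\{A\in\D(\cX^{(2)})\mid\text{$A$ has $\kappa$-weights in $[0,t]$ and $\nu$-weights in $[-d,d]$}\}.
\]
We have $\cT\subset\cL_m$, and we show in \S\ref{generation} that equality holds. For that purpose we allow $n=\dim V$ to be either $N$ or $0$ in this subsection and the next. The numbers $N,m,d$ keep their values.

For $0\ne c\in\bC^2$ let $x_c$ be the point $v=0$, $p=c\,e_2e_3$. It is fixed by $\kappa$ and by the conjugate $\nu'=(0,1,-1)$ of $\nu$. We call the weights $(a,b)$ of $(\kappa,\nu')$ on the fibres of $A$ at the points $x_c$ the \emph{biweights} of $A$. They are symmetric under $b\mapsto-b$. Every orbit in the fixed locus of $\nu'$ or of $\sigma=\kappa+\nu'$ in $\cX^{(2)}$ has some $x_c$ in its closure. Hence the $\nu$-weights of $A$ are the numbers $b$, and its $\sigma$-weights are the numbers $a+b$.

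Let $L_{a,b}=B_{(a,a,a-b)}$, a line bundle on $\cZ_\sigma$ of biweight $(a,b)$. The matrices of rank one form a closed stratum for $\kappa$ in $\cZ_\sigma\cap\cX^{(2)}$, with $\eta=1$. The invertible matrices form a single orbit, with stabilizer $\sigma(\Gm)$ in $\GL_2\times\GL_1$. Theorem \ref{window} now shows:
\begin{equation}\label{single}
\begin{gathered}
\text{The objects on $\cZ_\sigma\cap\cX^{(2)}$ whose only biweight is $(a,b)$ form a copy of $\cC_0$,}\\
\text{generated by $L_{a,b}$. A nonzero one is nonzero on the invertible matrices.}
\end{gathered}
\end{equation}
Put $J_{a,b}=H_\sigma L_{a,b}\in\D(\cX^{(2)})$.

\begin{lemma}\label{J}
We have $J_{a,b}\in\cL_t$ if and only if $5\le a\le t$ and $n+3-d\le b\le d$. The biweight $(t,d)$ occurs exactly once in each fibre $J_{t,d}|_{x_c}$.
\end{lemma}
\begin{proof}
The derived fibre of $\iota$ over $x_c$ is the zero locus of a section of $(\Sym^2(W/\ell))^{\oplus2}\oplus\Hom(\ell,V)$ on the plane of lines $\ell\subset W$. The section vanishes at $\ell=\bC e_3$ and $\ell=\bC e_2$, and its differential is injective at both points. At the first point the cokernel of the differential has biweights $(2,0)$, $(2,0)$, $(1,1)$, $(0,2)$, and $(0,1)$ with multiplicity $n$. This point contributes $L_{a,b}$ tensored with the exterior algebra on the dual of the cokernel. The second point contributes the mirror image. So the biweights of $J_{a,b}$ are of the form
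\[
(a-2\delta-\epsilon,\ \pm(b-\epsilon-j)),\qquad 0\le\delta\le2,\quad0\le\epsilon\le1,\quad0\le j\le n+2,
\]
and the extreme values of $(\delta,\epsilon,j)$ occur once for each sign. Both claims follow, since $2d=2N-8>n+2$.
\end{proof}

\begin{prop}\label{columns}
We have
\[
\cL_m\approx\cC_3(d)+(m-5)\,\cC_2(d-1)+(m+2d-n-7)\,\cC_0.
\]
The copies of $\cC_2(d-1)$ are embedded by $H_\kappa$, in the weights $6\le t\le m$. The copies of $\cC_0$ are generated by objects $J_{a,b}$. The remaining component is identified with $\cC_3(d)$ by restriction.
\end{prop}
\begin{proof}
Let $6\le t\le m$. Objects of $\cL_t$ have $\sigma$-weights $\le t+d$, and $R^{t+d}_\sigma$ maps $\cL_t$ to the category \eqref{single} of biweight $(t,d)$. By Lemmas \ref{J} and \ref{adjunction}, $J_{t,d}$ is a right lift of $L_{t,d}$. So $\cL_t=\langle J_{t,d},\cL_t'\rangle$, where $\cL_t'$ consists of the objects of $\cL_t$ without the biweights $(t,\pm d)$.

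The functor $R^t_\kappa$ maps $\cL'_t$ to $\cC_2(d-1)$, with kernel $\cL_{t-1}$. The normal bundle in \S\ref{conics}(a) has biweights $(2,0),(2,0),(1,1),(1,-1)$. By \eqref{normal}, $H_\kappa$ sends $\cC_2(d-1)$, placed in weight $t$, into $\cL'_t$, and it provides right lifts. Thus
\begin{equation}\label{step}
\cL_t=\langle J_{t,d},\ H_\kappa\cC_2(d-1),\ \cL_{t-1}\rangle.
\end{equation}

By Theorem \ref{window}, restriction embeds $\cL_5$ in the category $\cL\subset\D(\cX^{(3)})$ of objects with $\nu$-weights in $[-d,d]$ and $\sigma$-weights in $[-d,d+5]$. We show that this is an equivalence. An object of $\cL$ has an extension $A$ to $\cX^{(2)}$ with $\kappa$-weights in $[0,5]$. Suppose that the largest $\nu$-weight $b$ of $A$ exceeds $d$. Then $R^b_\nu A$ is nonzero and is supported on $\{c'=0\}$. This is a closed stratum in $\cZ_\nu\cap\cX^{(2)}$ for the cocharacter $(0,1,0)$, with $\eta=4$. By Theorem \ref{window} the weights of $R^b_\nu A$ for this cocharacter do not all lie in $[1,4]$. After exchanging $e_1$ and $e_2$, we conclude that $(5,b)$ or $(0,-b)$ is a biweight of $A$. In the first case $(5,b)$ is the only biweight of $R_\sigma^{b+5}A$. In the second case $(0,-b)$ is the only biweight of $R_\sigma^{-b}A$. By \eqref{single}, $b+5$ or $-b$ is a $\sigma$-weight of $A|_{\cX^{(3)}}$, a contradiction. Hence $A\in\cL_5$.

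It remains to use the stratum in \S\ref{conics}(b), which does not meet $\cZ_\nu$. By \eqref{normal} and Lemma \ref{lifts} we can remove from $\cL$ the $\sigma$-weights $s=d+5,\dots,n+8-d$, one at a time. Each of these $2d-n-2$ steps splits off a copy of $\cC_0$, generated by the restriction of $J_{5,s-5}\in\cL_5$. By Theorem \ref{window} the rest is equivalent to $\cC_3(d)$.
\end{proof}

If $A\in\cL_m$ is supported on $\{\dim W_p=2\}$, then by \eqref{single} its components along the $J_{t,d}$ in \eqref{step} vanish one after another, and so does its component in $\cL_5$. Therefore
\begin{equation}\label{supported}
\text{such an object is built from the components $H_\kappa\cC_2(d-1)$.}
\end{equation}

\subsection{Generation by vector bundles}\label{generation}
We call the difference between the largest and the smallest entry of $y$ its \emph{spread}.

\begin{lemma}\label{ssgen}
Let $n=0$. Then $\cC_3(d)$ is generated by the $E(\lambda)$ with $\lambda\in\Delta$. The category $\cC_2(d-1)$ is generated by the $E[y]$ with entries in $[2,N-1]$ and spread at most $N-4$.
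\end{lemma}
\begin{proof}
We first show that for $l\ge1$ the category $\cC_r(l)$ is generated by all the $E(\lambda)$ with $\lambda_1-\lambda_r\le l$. By \eqref{chart}, $\pi$ is a good quotient, and the stabilizers in $\GL(W)$ of points with closed orbits are the groups $\prod\mathrm O(W_i)$ with $W=\bigoplus W_i$. Since $r\le3$, every irreducible representation of such a group with torus weights in $[-l,l]$ occurs in $\Sym^jW$ or $\Sym^jW\otimes\det W$ for some $j\le l$. Let $A\in\cC_r(l)$. By exactness of $\pi_*$, Nakayama's lemma and Serre vanishing on $\bP^r$, some sum of these bundles, twisted by a negative power of $\det W$ and shifted, maps to $A$ surjectively on the top cohomology sheaf. The cone is again in $\cC_r(l)$. Iterating, we obtain maps $T\to A$, with $T$ built from the stated bundles, whose cones lie in arbitrarily low degrees. As $A$ is perfect, it has no maps of degree zero to such a cone. So $A$ is a summand of some $T$.

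For $r=3$ and $l=d$, these generators are the $E[y]$ with $y_1>y_2>y_3$ of spread at most $N-2$. Suppose that $y_1\ge N$, so that $y_3\ge2$. The objects $H_\kappa B_\lambda$ and $H_\sigma B_\lambda$ vanish on $\cX_3^{ss}$, so there the leading term is built from the other terms \eqref{explicit}. If $y_2\le y_1-2$, or if the spread of $y$ is less than $N-2$, we use $H_\kappa$. Its terms have spread at most $\max(y_1-y_3,\,y_2-y_3+2,\,5)\le N-2$. Otherwise $y_2-y_3=N-3\ge6$ and we use $H_\sigma$, whose terms have entries in $[y_3,y_1]$. In both cases the other terms have nonnegative entries, and after sorting they are lexicographically smaller than $y$. By induction we reach $\Delta$. The case $y_3<0$ follows by the duality $y_i\mapsto N-1-y_i$.

For $r=2$ and $l=d-1$ the generators have spread at most $N-4$. If $y_1\ge N$ we use the cocharacter $(1,0)$. The terms $(y_1-i-2\delta,y_2-i)$ other than $y$ have entries in $[2,y_1-1]$ and spread at most $\max(y_1-y_2,3)$. We conclude by induction and duality as before.
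\end{proof}

\begin{prop}\label{dense}
We have $\cT=\cL_m$.
\end{prop}
\begin{proof}
The central cocharacter $s\mapsto(s\cdot\mathrm{id},s^{-2})$ of $\GL(W)\times\Gm$ fixes $p$ and scales $v$. Its induction functor is the pullback from $\{v=0\}$. By Lemma \ref{adjunction}, any $A\in\cL_m$ is built from the pullbacks of the weight summands of $A|_{v=0}$. These summands satisfy the conditions defining $\cL_m$. We may therefore assume that $n=0$. By Lemma \ref{ssgen}, it is then enough to show that $\cT$ contains all components in Proposition \ref{columns} other than $\cC_3(d)$.

By Lemma \ref{ssgen}, the component $H_\kappa\cC_2(d-1)$ of weight $t$ is generated by objects with terms
\[
(t+2-i-i'-2\delta,\ y_1-i,\ y_2-i'),\qquad N-1\ge y_1>y_2\ge2,\quad y_1-y_2\le N-4.
\]
As $6\le t\le m$, all entries lie in $[0,N-1]$, and the second is positive. If the first is $0$ then $i=i'=2$. If the third is $0$ then $y_2=i'=2$. In neither case is $N-1$ an entry. So this component lies in $\cT$.

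Now let $J_{a,b}\in\cL_m$ and $s=a+b$. By Lemma \ref{J} we have $12-N\le s\le2N-7$, and the integers $a'$ with $J_{a',s-a'}\in\cL_m$ form an interval. The determinant of a $2\times2$ matrix gives maps $J_{a'-1,s-a'+1}\to J_{a',s-a'}$, whose cones are supported on $\{\dim W_p=2\}$. Within the interval these cones lie in $\cT$, by \eqref{supported}. Thus it suffices to find one $a'$ with $J_{a',s-a'}\in\cT$. Take $a'=\max(5,\lceil(s+1)/2\rceil)$. Then $5\le a'\le m$ and $1\le2a'-s\le N-2$. The leading term is $(a'+2,a'+1,2a'-s)$. By \eqref{explicit} all terms have entries in $[0,N-1]$, and their first two entries differ by at most $5$. So none of them is on the edge.
\end{proof}

\subsection{Regular pencils}
The last step is a rank one instance of the method of \cite{SV}.

\begin{prop}\label{regular}
For $r=2,3$ and $l>g+2$ we have $\cC_r(l)\approx\cC_r(l-1)+2\,\cC_{r-2}$.
\end{prop}
\begin{proof}
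We have $\cZ_\nu\cap\cX_r^{ss}\cong B\Gm\times\bP^1\times\cX_{r-2}^{ss}$, where $\cX_0^{ss}=B\Gm$. So $R^l_\nu$ maps $\cC_r(l)$ to $\D(\bP^1\times\cX^{ss}_{r-2})\approx2\,\cC_{r-2}$, and its kernel is $\cC_r(l-1)$. The target is generated by the line bundles $B_\lambda$ with $\lambda=(l+i,i)$, respectively $\lambda=(l+i,j,i)$, where $0\le i\le1$ and $1\le j\le4$. These weights are dominant.

We compute $H_\nu B_\lambda$ in the charts \eqref{chart}. There it is induced from the stabilizer of an isotropic line in $\mathrm O(W)$. The positive $\nu$-weights of $\Hom(W,V)\oplus\Sym^2W$ add up to $N+r$. So the Koszul complex involves the weight $l$ once, and otherwise weights in $[l-N-r,l-1]$. By Bott's theorem, the latter give representations of $\mathrm O(W)$ with highest weight at most $\max(l-1,N+2-l)<l$. Hence $H_\nu B_\lambda$ lies in $\cC_r(l)$, and it is a right lift of $B_\lambda$ by Lemma \ref{adjunction}. We conclude by Lemma \ref{lifts}.
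\end{proof}

\section{The derived category of the variety of planes}\label{sec-fano}

In this section we bring in the function $w$ and deduce Theorem \ref{main} from the results of \S\ref{sec-dec}.

\subsection{Matrix factorizations}
Let $\cU$ be one of our smooth stacks and $\cU_0$ the derived zero fibre of $w$. Let $\MF(\cU)$ be the idempotent completion of $\D(\cU_0)/\mathrm{Perf}(\cU_0)$. It is the category of graded matrix factorizations of $w$, and it depends only on a neighbourhood of the critical locus \cite{PV}. For $\cA\subset\D(\cU)$, let $\MF(\cA)\subset\MF(\cU)$ be generated by the complexes on $\cU_0$ whose pushforward to $\cU$ lies in $\cA$. We use the following standard fact, see \cite[\S5]{HL} and \cite[Proposition 2.1]{Pa}:
\begin{equation}\label{basechange}
\begin{gathered}
\text{$\MF(\cA)$ depends only on the $[\bA^1/\Gm]$-linear category $\cA$,}\\
\text{and $\cA=\langle\cA_1,\cA_2\rangle$ implies $\MF(\cA)=\langle\MF(\cA_1),\MF(\cA_2)\rangle$.}
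\end{gathered}
\end{equation}
Indeed, the generating complexes are the modules in $\cA$ over the Koszul algebra of $w$, and morphisms in $\MF$ are obtained by inverting the cohomology operator of degree two \cite{Pr}.

Isik's theorem \cite{I} identifies the derived category of the zero locus of a regular section of a vector bundle with the graded singularity category of the corresponding hypersurface in the dual bundle. Together with Lemma \ref{kapranov}, it gives
\begin{equation}\label{isik}
\D(F_2)\cong\MF(\cW).
\end{equation}
Likewise $\MF(\cC_0)$ is the derived category of a point.

\begin{lemma}\label{critical}
The critical locus of $w$ in $\cX_r^{ss}$ is the locus where $p$ is regular and $v=0$.
\end{lemma}
\begin{proof}
Choose coordinates with $Q_1=\sum x_\alpha^2$ and $Q_2=\sum a_\alpha x_\alpha^2$, the $a_\alpha$ being distinct. Write $v=(v_\alpha)$ with $v_\alpha\in W^*$. At a critical point we have $v_\alpha\in\ker(p_1+a_\alpha p_2)$ and $\sum v_\alpha^2=0$. If $p$ is regular these kernels are linearly independent, so $v=0$. Otherwise $r=3$ and $p_i=\ell\,\ell_i$ for a basis $\ell,\ell_1,\ell_2$ of $W$. Then all $v_\alpha$ vanish on $\ell$, so the point lies on the stratum removed in \S\ref{conics}(b).
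\end{proof}

\subsection{The categories $\MF(\cC_r)$ and symmetric powers of $C$}

\begin{prop}\label{core}
For $1\le r\le3$ we have $\MF(\cC_r)\cong\D(\Sym^rC)$.
\end{prop}
\begin{proof}
By Lemma \ref{critical} we may work on $\cX_r^{reg}$. Fix a subspace $\Lambda\subset V$ of dimension $g$ which is isotropic for $Q_1$ and $Q_2$. Let $\cO_\Lambda$ be the structure sheaf of $\{v(W)\subset\Lambda\}$, a locus on which $w$ vanishes. Its Koszul resolution $\wedge^\bullet(W\otimes(V/\Lambda)^*)$ has $\nu$-weights in $[-g-2,g+2]$. Hence $\cO_\Lambda\otimes\pi^*\cO(j)\in\MF(\cC_r)$ for all $j$. For a matrix factorization $M$ let $\Psi(M)=\pi_*\mathcal Hom(\cO_\Lambda,M)$, a complex on $\bP^r=\Sym^r\bP^1$. We will see that it is bounded and coherent, and that
\begin{gather}
\text{the algebra $\Psi(\cO_\Lambda)$ is the pushforward of $\cO_{\Sym^rC}$ to $\Sym^r\bP^1$,}\label{endo}\\
\text{if $M\in\MF(\cC_r)$ and $\Psi(M)=0$, then $M=0$.}\label{conservative}
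\end{gather}
By \eqref{endo} and the smoothness of $\Sym^rC$, the functor $\Psi$ identifies the subcategory generated by the $\cO_\Lambda\otimes\pi^*\cO(j)$ with $\D(\Sym^rC)$, and it gives a right adjoint to the inclusion of this subcategory in $\MF(\cC_r)$. By \eqref{conservative} the right orthogonal is zero. So it suffices to prove these two statements.

\medskip\noindent\emph{A local model.}
We work in a chart \eqref{chart}, where $w$ is the quadratic form $Q_1\otimes1+Q_2\otimes\Phi$ on $V\otimes W$. As $Q_1\cap Q_2$ is smooth, $\Lambda$ does not meet the kernel of any $Q_t=Q_1+tQ_2$, and these kernels have dimension at most one. So any finite subset of $\bA^1$ has an affine neighbourhood over which $Q_t$ is the orthogonal sum of a hyperbolic form on $\Lambda\oplus\Lambda^*$ and a diagonal form $\langle a(t),b(t)\rangle$. Here $a$ is a unit, $b$ has simple zeros, and $C$ is given by $y^2=-a(t)b(t)$. Substituting $\Phi$ for $t$ gives an $\mathrm O(W)$-equivariant change of variables, after which
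\[
w=\sum_{k=1}^g\langle x_k,x_k'\rangle+\langle u,a(\Phi)u\rangle+\langle z,b(\Phi)z\rangle,\qquad x_k,x'_k,u,z\in W.
\]
By Kn\"orrer periodicity \cite{Hi}, each $M$ is the tensor product of a factorization $M'$ of the last two terms with the Koszul factorization $\wedge^\bullet(W^{\oplus g})$ of the first. For $M=\cO_\Lambda$ we get $M'=\cO_{\{u=z=0\}}$.

Let $K(M)=M'|_{u=z=0}$, graded by giving $u$ and $z$ degree one. This is a bounded complex of $\mathrm O(W)$-equivariant coherent sheaves on an open subset of $\Sym^2W$. We recall the standard computation of morphisms from the zero section; see \cite{Dy,ADS}. Up to a fixed shift, $\Psi(M)=K(M)^{\mathrm O(W)}$. The complex $K(\cO_\Lambda)$ is the Clifford algebra $\Cl$ of $a(\Phi)\perp b(\Phi)$, placed in degree zero, and $K(M)$ is a complex of equivariant $\Cl$-modules. We denote the generators of $\Cl$ again by $u_j,z_j$. By Lemma \ref{critical}, $K(M)=0$ implies that $M=0$ in this chart.

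\medskip\noindent\emph{Proof of \eqref{endo}.}
The conjugates of the diagonal operators $\Phi=\operatorname{diag}(t_1,\dots,t_r)$ are dense. So restriction embeds $\Cl^{\mathrm O(W)}$ in the invariants of $(\bZ/2)^r\rtimes S_r$ over the diagonal operators, that is, in
\[
\Big(\bigotimes_{i=1}^r\Cl_0\langle a(t_i),b(t_i)\rangle\Big)^{S_r}=\cO_{\Sym^rC},\qquad y_i=u_iz_i.
\]
In characteristic zero this algebra is generated by the sums $\sum_i(\varphi(t_i)+\psi(t_i)y_i)$. Such a sum is the restriction of the invariant $\operatorname{tr}\varphi(\Phi)+\sum_{j,k}\psi(\Phi)_{jk}u_jz_k$. So the embedding is an isomorphism. Thus $\Psi(\cO_\Lambda)$ defines a finite normal cover of $\bP^r$ which is locally isomorphic to $\Sym^rC$. Both are the normalization of $\bP^r$ in the same function field, and \eqref{endo} follows.

\medskip\noindent\emph{Proof of \eqref{conservative}.}
The factorization attached to a complex on the zero fibre is obtained locally by adding higher homotopies to a free resolution of its pushforward. So the cohomology of its fibre at a point is a subquotient of that of the pushforward. It follows that $M$ has $\nu$-weights in $[-g-2,g+2]$ at the points with $v=0$. The extreme $\nu$-weights of $\wedge^\bullet(W^{\oplus g})$ are $\pm g$. Hence $K=K(M)$ has $\nu$-weights in $[-2,2]$.

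We complete at a point of $\bP^r$ and pass to the Luna slice. This replaces $\mathrm O(W)$ by $H=\prod\mathrm O(W_i)$, where the $W_i$ are the eigenspaces of a semisimple operator, and it replaces $\Sym^2W$ by $\prod\Sym^2W_i$. Near each eigenvalue we multiply $a$ and $b$ by squares of units so that $a=1$ and $b$ is \'etale, and we take $b$ as the coordinate. We may then assume that $\Cl$ is the Clifford algebra of $1\perp\Phi$. Our hypothesis is $K^H=0$.

The volume element $\omega_i$ in the generators $u$ of $W_i$ is invertible, and $H$ acts on it by $\det W_i$. Multiplying by these elements, we get $K^{H^0}=0$. If $H$ is finite we are done. Otherwise $H^0=\mathrm{SO}(W_1)$, say, where $h=\dim W_1$ is $2$ or $3$. Let $U$ be the two-dimensional spin representation. The algebra generated by the $u$ of $W_1$, or its even part if $h=3$, is $\End(U)$. It commutes with the generators $z$ of $W_1$, provided that for $h=2$ we replace $z$ by $\sqrt{-1}\,z\omega_1$. Thus $K=U\otimes K'$, where $K'$ is a $\mathrm{Spin}(W_1)$-equivariant complex on which the $z$ act. Its weights lie in $\frac12+\bZ$, and the weights of its fibres at the fixed points of the maximal torus lie in $[-\frac32,\frac32]$.

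Let $B\subset\mathrm{Spin}(W_1)$ be the negative Borel subgroup, which is the torus if $h=2$. Let $\chi^j$ be its character of weight $j$, and put $K'_{(j)}=R\!\Hom_B(\chi^j,K')$. For $j<0$ this is the multiplicity complex of the irreducible representation with lowest weight $j$. As $K^{H^0}=0$, we have $K'_{(-1/2)}=0$. If $h=3$ we also have $K'_{(1/2)}=0$, by Bott's theorem.

Let $z_-$ be the generator of weight $-1$. The coordinates of negative weight on $\Sym^2W_1$ are $z_-^2$ and, if $h=3$, one coordinate $\phi$ of weight $-1$. For $h=2$ we omit $\phi$ in what follows. The algebra $A=\bC[z_-,\phi]$ is $B$-stable. Consider the bounded $B$-equivariant complexes
\[
K''=A/(z_-,\phi)\otimes_AK',\qquad\tilde K=A/(z_-^2,\phi)\otimes_AK'.
\]
The second one is the restriction of $K'$ to a locus whose functions have nonnegative weights. By Nakayama's lemma its cohomology has weights $\ge-\frac32$. The triangle $K''\otimes\chi^{-1}\to\tilde K\to K''$ now gives isomorphisms $K''_j\cong K''_{j+1}[1]$ of weight spaces for all $j<-\frac32$. As $K''$ is bounded, we conclude that $K''_j=0$ for $j\le-\frac32$. Consequently $R\!\Hom_B(\chi^j,K'')=0$ for $j\le-\frac32$.

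On the other hand, $K''$ is obtained from $K'$ by taking the cone of $z_-$ and then, if $h=3$, the cone of $\phi$. So for $j\le-\frac32$ the complex $K'_{(j)}$ is built from $K'_{(j+1)}$ and, if $h=3$, from $K'_{(j+2)}$. By descending induction $K'_{(j)}=0$ for all $j<0$. For $h=3$ this means that $K'=0$. For $h=2$ the same argument with signs reversed disposes of the positive weights. Thus $K=0$, and \eqref{conservative} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $g=4$ we have $F_2=F_{g-2}$, and the theorem follows from \cite{DR,TT,Te}. Let $g\ge5$. Propositions \ref{edge}, \ref{double} and \ref{dense} give
\[
\cW\approx\cL_m+\Big(\tbinom{N-8}{2}+1\Big)\cC_1+\Big(\tbinom{N-8}{3}+N-6\Big)\cC_0.
\]
Proposition \ref{columns}, with $n=N$, gives
\[
\cL_m\approx\cC_3(N-4)+(N-8)\,\cC_2(N-5)+(2N-18)\,\cC_0.
\]
As $N-5\ge g+2$, Proposition \ref{regular} gives
\[
\cC_3(N-4)\approx\cC_3+(N-10)\,\cC_1,\qquad\cC_2(N-5)\approx\cC_2+(N-12)\,\cC_0.
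\]
Adding up, we obtain
\[
\cW\approx\cC_3+(N-8)\,\cC_2+\Big(\tbinom{N-9}{2}+2(N-9)\Big)\cC_1+\Big(\tbinom{N-8}{3}+2\tbinom{N-8}{2}\Big)\cC_0.
\]
Since $N=2g+2$, the theorem follows from \eqref{basechange}, \eqref{isik} and Proposition \ref{core}.\qed

\begin{remark}\label{limits}
The proof of Proposition \ref{columns} uses that $\cX^{(2)}$ is adapted to both $\kappa$ and $\sigma$. This is a special feature of pencils of conics. We do not know a substitute for it for pencils in more variables, which is what the case of general $k$ would require.
\end{remark}

\begin{example}
For $g=5$ the variety $F_2$ of planes on $Q_1\cap Q_2\subset\bP^{11}$ has dimension $15$. Its derived category consists of one copy of $\D(\Sym^3C)$, four copies of $\D(\Sym^2C)$, nine copies of $\D(C)$ and sixteen exceptional objects.
\end{example}

\end{document}
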